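\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hnr}{H_{\mathrm{nr}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Double symmetroids]{Double symmetroids with nontrivial\\
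unramified cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the double cover of $\P^n$ branched along the
determinant of a very general symmetric $d\times d$ matrix of linear
forms is not stably rational whenever $d$ is even and $3\le n\le d-1$.
This extends the example of Artin and Mumford, the case $(d,n)=(4,3)$,
to all dimensions. It also settles the stable rationality problem for
the discriminant double cover of a very general complete intersection
of four or more quadrics. We obtain the analogous result for singular
linear sections of the double covers of symmetric rank loci. The
obstructions come from higher Stiefel--Whitney classes, which are
unramified as soon as the loci of small rank have small dimension.
For double covers of even-dimensional projective spaces we combine an
invariant of Serre with the degeneration method.
\end{abstract}

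\maketitle

\section{Introduction}\label{sIntro}

A linear system of quadrics in an even number $d$ of variables
determines a double cover of its parameter space, whose sheets
correspond to the two rulings of a smooth member. If the system is
given by a symmetric $d\times d$ matrix $M$ of linear forms on $\P^n$,
this cover is the \emph{double symmetroid}
\[
X\colon\quad u^2=\det M(x_0,\dots,x_n).
\]
For pencils and nets one obtains the hyperelliptic curves and double
planes that govern intersections of two and of three quadrics. For
larger systems, $X$ and its sheaf of Clifford algebras still control
the derived category of the base locus \cite{Kuz08}. The anticanonical
class of $X$ is ample for $d\le 2n$, and one wants to know whether
these Fano varieties are rational. For $(d,n)=(4,3)$ the negative
answer is the example of Artin and Mumford \cite{AM72} of a unirational
variety that is not stably rational, in the form presented in
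\cite{Bea16}.

The obstruction used there is a Brauer class, and it has been found on
several related varieties. Iliev, Katzarkov and Przyjalkowski
\cite{IKP14} found it on a sextic double solid with $35$ nodes. Loci of
quadrics of smaller even rank also carry a double cover, studied for
quintic symmetroids by Hosono and Takagi \cite{HT16}. Ottem and Rennemo
\cite{OR24} used smooth linear sections of such covers to construct Fano
manifolds with nonzero Brauer group. In all of these examples the
singular locus is finite or empty. A double symmetroid is singular in
codimension $3$, and for $n\ge4$ the Brauer class ramifies over its
singular locus. As far as we know, stable rationality of the Fano
double symmetroids with $4\le n\le d-1$ had not been decided in any
case.

Unramified cohomology of higher degree \cite{CTO89} and the degeneration
method \cite{Voi15}, \cite{CTP16}, \cite{Sch19a} have been very
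successful for very general cyclic covers \cite{Oka19} and hypersurfaces
\cite{Sch19b}, \cite{Hot26}, \cite{BBPZ26}. These results concern very
general members of complete linear systems, and say nothing about the
determinantal members, which are all singular. We prove the following
(see Theorems~\ref{tClass} and~\ref{tMain}).

\begin{theorem*}
Let $d\ge4$ be even, let $3\le n\le d-1$, and let $M$ be a very general
symmetric $d\times d$ matrix of linear forms on $\P^n_\C$. Then no
resolution of the double symmetroid $X$ of $M$ has a decomposition of
the diagonal. In particular, $X$ is neither stably rational nor retract
rational. If $n$ is odd, the Stiefel--Whitney class $w_{n-1}$ of the
generic quadric is a nonzero element of $\Hnr^{n-1}(\C(X)/\C,\Z/2)$.
\end{theorem*}

A general system of $n+1$ quadrics in $\P^{d-1}$ has a nonempty base
locus exactly when $n\le d-2$. The theorem therefore applies to every
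very general complete intersection of at least four quadrics in an
odd-dimensional projective space. The extremal case $n=d-1$ gives one
family in each odd dimension, beginning with that of Artin and Mumford.
The bound is the exact limit of our obstruction, and we leave open the
range $d\le n<\binom d2$; see Remark~\ref{rOpen}.

\medskip

The paper is organized as follows.

In Section~\ref{sCriterion} we consider the double cover of the locus of
quadrics of any even rank $r\le d$. Theorem~\ref{tUnramified} gives a
condition on the dimensions of the loci of smaller rank under which a
Stiefel--Whitney class is unramified on this cover. No resolution of
singularities is needed. Corollary~\ref{cGeneral} makes the condition
numerical for general linear systems.

In Section~\ref{sNonvanishing} we prove that these classes are nonzero,
by specializing to diagonal matrices. We give examples, among them
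double covers branched along Hessians of cubic forms and varieties
defined over $\Q$. We also determine when the classes begin to ramify on
a double symmetroid.

This leaves the double symmetroids of even dimension. In
Section~\ref{sReference} we construct an affine double cover with an
unramified class of a different kind, which vanishes at infinity and
over the singular locus.

In Section~\ref{sDegeneration} we degenerate to this variety and deduce
the main result, Theorem~\ref{tMain}, for all even ranks at once.

\medskip

\textbf{Conventions.} The letter $k$ denotes an algebraically closed
field of characteristic $0$, and varieties are integral. We write
$H^i(F)$ for $H^i(F,\Z/2)$. The empty set has dimension $-\infty$. A
complex point of an affine space defined over $\Q$ is \emph{very
general} if its coordinates are algebraically independent over $\Q$. We
do not distinguish a symmetric matrix from its quadratic form.

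\section{Stiefel--Whitney classes on discriminant covers}
\label{sCriterion}

Let $F$ be a field of characteristic not $2$. We write $(a)\in H^1(F)$
for the square class of $a\in F^\times$, and $(a_1,\dots,a_i)$ for the
product $(a_1)\cdots(a_i)$. Three standard facts will be used; see
\cite[II.4.2]{Ser97} and \cite[Part~I, \S\S7--9]{GMS03}.
\begin{itemize}
\item[(F1)] If $F$ has transcendence degree $t$ over $k$, then
$H^i(F)=0$ for $i>t$.
\item[(F2)] Let $v$ be a discrete valuation of $F$ with completion
$F_v$, uniformizer $\pi$, and residue field $\kappa(v)$ of
characteristic not $2$. There is an injective ring homomorphism
$\iota\colon H^*(\kappa(v))\to H^*(F_v)$ with $\iota(\bar a)=(a)$ for
every unit $a$. The residue map satisfies
$\partial_v\bigl(\iota(\gamma_0)+\iota(\gamma_1)(\pi)\bigr)=\gamma_1$.
\item[(F3)] The map $H^*(F)\to H^*(F(x_1,\dots,x_m))$ is injective, and
$(x_1,\dots,x_m)\neq0$.
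\end{itemize}

For a function field $K/k$, the group $\Hnr^i(K/k)$ consists of the
classes in $H^i(K)$ with zero residue at all discrete valuations trivial
on $k$. Let $Y$ be a smooth projective model of $K$ and let
$\gamma\in\Hnr^i(K/k)$. For every point $y\in Y$, the \'etale cohomology
of $\OO_{Y,y}$ injects into $H^i(K)$ and contains $\gamma$
\cite[\S\S3--4]{CT95}. Thus $\gamma$ has a value
$\gamma(y)\in H^i(\kappa(y))$. A closed point $P\in Y_K$ lies over some
$y$, and we let $\gamma(P)$ be the pullback of $\gamma(y)$ to
$\kappa(P)$. By Merkurjev \cite{Mer08}, see also \cite[\S5]{Sch21}, this
defines a homomorphism
\begin{equation}\label{fPairing}
\CH_0(Y_K)\to H^i(K),\qquad
P\mapsto\operatorname{cores}_{\kappa(P)/K}\gamma(P),
\end{equation}
which sends the diagonal point $\delta_Y\in Y(K)$ to $\gamma$.

One says that $Y$ has a \emph{decomposition of the diagonal} if
$\delta_Y$ comes from $\CH_0(Y)$. This depends only on $K$, implies
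$\CH_0(Y)=\Z$, and holds if $Y$ is stably or retract rational
\cite[\S1]{CTP16}. By \eqref{fPairing} it forces $\Hnr^i(K/k)=0$ for all
$i>0$.

\medskip

The Stiefel--Whitney classes $w_i(q)\in H^i(F)$ of a nondegenerate form
$q=\langle a_1,\dots,a_r\rangle$ are defined by
\[
w(q)=\sum_i w_i(q)=\prod_{l=1}^r\bigl(1+(a_l)\bigr).
\]
They do not depend on the diagonalization \cite{Del62},
\cite[\S3]{Mil70}. If $-1$ is a square in $F$, then $(a)^2=(a,-1)=0$ for
all $a$. Expanding the elementary symmetric functions then gives
\begin{equation}\label{fSW}
w_1w_{i-1}=i\,w_i,\qquad
w_i(\lambda q)=w_i(q)+(r-i+1)\,(\lambda)\,w_{i-1}(q).
\end{equation}
The class $b$ in the next lemma is due to Serre; see
\cite[Part~I, \S20]{GMS03}.

\begin{lemma}\label{lForms}
Suppose that $-1$ is a square in $F$. Let
$q=\langle a_1,\dots,a_r\rangle$ be a nondegenerate form whose
determinant is a square, and let $i\ge2$ be even.
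\begin{enumerate}
\item[(a)] We have $w_i(q)=w_i(\langle a_1,\dots,a_{r-1}\rangle)$.
\item[(b)] We have $w_i(\lambda q)=w_i(q)$ for all $\lambda\in F^\times$.
\item[(c)] If $r\ge3$, the symbol $b(q)=(a_1,\dots,a_{r-1})$ does not
depend on the diagonalization. It vanishes if $q$ represents $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q'=\langle a_1,\dots,a_{r-1}\rangle$. Then $(a_r)=w_1(q')$, so
$w_i(q)=w_i(q')+w_1(q')w_{i-1}(q')$. The last term vanishes by
\eqref{fSW}, which proves (a). Since $i-1$ is odd, \eqref{fSW} also gives
$w_{i-1}(q)=w_1(q)w_{i-2}(q)=0$, and (b) follows.

For (c), the relations $\sum_l(a_l)=0$ and $(a_l)^2=0$ show that the
product of any $r-1$ of the classes $(a_1),\dots,(a_r)$ equals
$(a_1,\dots,a_{r-1})$. By Witt's chain equivalence theorem
\cite[I.5.2]{Lam05}, any two diagonalizations are connected by moves that
replace two entries $\langle a,a'\rangle$ by an isometric pair
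$\langle c,c'\rangle$. As $r\ge3$, we may compute $b$ by omitting a third
entry. We conclude because $(a,a')=(c,c')$. If $q$ represents $1$, we may
take $a_1=1$.
\end{proof}

Now let $M=x_0M_0+\dots+x_nM_n$ be a symmetric $d\times d$ matrix of
linear forms on $\P^n_k$, and put
\[
Z_j=Z_j(M)=\{x\in\P^n : \rk M(x)\le j\},\qquad
c(j)=\binom{d-j+1}{2}.
\]
We give $Z_j$ its reduced structure. Among all symmetric matrices, those
of rank at most $j$ form an irreducible variety of codimension $c(j)$.

\begin{definition}\label{dCover}
Let $r\le d$, and suppose that $Z_r$ is irreducible and different from
$Z_{r-1}$. Dividing $M$ by a coordinate and passing to the quotient by
the radical gives a nondegenerate form $q$ of rank $r$ over $k(Z_r)$,
well defined up to a scalar. Suppose that $r$ is even and that $\det q$
is not a square. The \emph{discriminant cover} $X_r=X_r(M)$ is the
normalization of $Z_r$ in $k(Z_r)(\sqrt{\det q})$.

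For even $i\ge2$, we call $X_r$ \emph{$i$-good} if
\begin{equation}\label{fGood}
\dim Z_{r-h}\le i-h\qquad\text{for all } 2\le h\le r .
\end{equation}
\end{definition}

Thus $X_d$ is the double symmetroid. By Lemma~\ref{lForms}(b), the class
$w_i(q)\in H^i(k(X_r))$ is well defined for even $i$.

\begin{theorem}\label{tUnramified}
Let $i\ge2$ be even. If the discriminant cover $X_r$ is $i$-good, then
$w_i(q)$ lies in $\Hnr^i(k(X_r)/k)$.
\end{theorem}

\begin{remark}
The class $w_2(q)$ is the Clifford invariant. Being $2$-good means that
$Z_{r-2}$ is finite and $Z_{r-3}$ is empty, which is the situation of the
known examples. Each increase of the degree by two allows the dimension
of $Z_{r-2}$ to grow by two. The use of the cohomological dimension of
the center of a valuation to make a class vanish is familiar from
Schreieder's work \cite{Sch19a}, \cite{Sch19b}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{tUnramified}]
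Let $v$ be a discrete valuation of $K=k(X_r)$ that is trivial on $k$. Let
$z\in Z_r$ be its center, and let $r-h$ be the rank of $M$ at $z$.

\medskip

\textbf{Step 1.} \emph{Splitting off the part that stays nondegenerate.}
The valuation ring of $v$ dominates $\OO=\OO_{Z_r,z}$. Choose a
coordinate $x_l$ that does not vanish at $z$. Then $M/x_l$ is a form over
the local ring $\OO$ whose reduction has rank $r-h$. It therefore has an
orthogonal summand
\[
q_1=\langle a_1,\dots,a_{r-h}\rangle,\qquad a_1,\dots,a_{r-h}\in\OO^\times .
\]
After scaling $q$, which does not change $w_i(q)$, we have
$q\cong q_1\perp\langle b_1,\dots,b_h\rangle$ for some
$b_1,\dots,b_h\in K^\times$.

\medskip

\textbf{Step 2.} \emph{The case $h\le1$.}
Here $w_i(q)=w_i(q_1)$. This is clear for $h=0$, and is
Lemma~\ref{lForms}(a) for $h=1$. So $w_i(q)$ is a sum of symbols of units,
and its residue vanishes by (F2).

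\medskip

\textbf{Step 3.} \emph{The case $h\ge2$.}
By Lemma~\ref{lForms}(a) we may omit $b_h$, so that
\begin{equation}\label{fExpand}
w_i(q)=\sum_{j=0}^{h-1}w_{i-j}(q_1)\,
w_j(\langle b_1,\dots,b_{h-1}\rangle).
\end{equation}
Since $z\in Z_{r-h}$, the field $\kappa(z)$ has transcendence degree at
most $i-h$ over $k$. In \eqref{fExpand} we have $i-j>i-h$. The reduction
$\bar q_1$ is defined over $\kappa(z)$, so $w_{i-j}(\bar q_1)=0$ by (F1).
This class remains zero over $\kappa(v)\supset\kappa(z)$, and (F2) shows
that $w_{i-j}(q_1)$ vanishes over $K_v$. Hence $w_i(q)$ vanishes over
$K_v$, and its residue is zero.
\end{proof}

For general matrices, \eqref{fGood} reduces to a single inequality. We
call a linear space $\mathcal A$ of symmetric matrices of linear forms
\emph{spanning} if, for every nonzero $x\in k^{n+1}$, the evaluation
$M\mapsto M(x)$ maps $\mathcal A$ onto the space of all symmetric
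matrices. The space of all $M$ is spanning.

\begin{corollary}\label{cGeneral}
Let $M$ be a general member of a spanning space. Then
$\dim Z_j\le n-c(j)$ for all $j$. In particular, if $e=n-c(r)$ satisfies
\[
e\le i+1+2(d-r),
\]
then \eqref{fGood} holds. If moreover $i\ge2$ is even and $X_r$ is
defined, then $w_i(q)$ is unramified on $X_r$.
\end{corollary}

\begin{proof}
The pairs $(M,x)$ with $\rk M(x)\le j$ form a closed subset of
codimension $c(j)$ in $\mathcal A\times\P^n$, as one sees by projecting
to $\P^n$. This gives the first claim. Since
$c(r-2)-c(r)=2(d-r)+3$, the hypothesis says that $n-c(r-2)\le i-2$. The
number $n-c(r-h)$ drops by at least one when $h$ increases by one, so
\eqref{fGood} follows. Now apply Theorem~\ref{tUnramified}.
\end{proof}

\section{Nonvanishing of the classes}\label{sNonvanishing}

Diagonal matrices are far from good, but their Stiefel--Whitney classes
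are easy to compute. Nonvanishing can be checked after a specialization
that destroys the property of being unramified; compare
\cite[\S6]{Sch19b}.

\begin{construction}\label{cDiagonal}
Fix integers $1\le m<r\le d$ with $n-c(r)\ge m$. We do not assume here
that $r$ is even. There are at least $c(r)$ coordinates besides
$x_0,\dots,x_m$. We arrange $c(r)$ of them into a symmetric matrix $y$ of
size $d-r$, and put
\[
M^0=\diag(\underbrace{x_0,x_1,\dots,x_m,x_0,\dots,x_0}_{r})\oplus y .
\]
For an arbitrary $M$ we set $x_0=1$ and write
\[
M=\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad S=C-B^tA^{-1}B,
\]
where $A$ has size $r$. Let $D_1,\dots,D_r$ be the leading principal
minors of $A$, and put $D_0=1$ and $a_l=D_l/D_{l-1}$. Where these minors
are invertible, $M$ is equivalent to
$\langle a_1,\dots,a_r\rangle\perp S$, and $Z_r$ is the zero set of $S$.
\end{construction}

\begin{proposition}\label{pNonzero}
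Let $R$ be a discrete valuation ring whose residue field $\kappa$ has
characteristic not $2$, and suppose that $k$ is an algebraic closure of
its fraction field $E$. Let $M$ be a matrix over $R$ with reduction
$M^0$, such that $Z_r$ is irreducible over $k$. Put
$q=\langle a_1,\dots,a_r\rangle$.
\begin{enumerate}
\item[(a)] At the generic point of $Z_r$ in $\P^n_k$, the $D_l$ are units
and the $c(r)$ entries of $S$ form a regular system of parameters.
Moreover $w_m(q)\ne0$ in $H^m(k(Z_r))$.
\item[(b)] The element $D_r$ is not a square in $k(Z_r)$. Over
$k(Z_r)(\sqrt{D_r})$ we have $(a_2,\dots,a_m)\ne0$, and also
$w_{m-1}(q)\neq0$ if $m\ge3$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the subscheme $S=0$ of the open subset
$D_1\cdots D_r\ne0$ of $\A^n_R$. Modulo the maximal ideal of $R$ we have
\[
S\equiv y,\qquad (a_1,\dots,a_r)\equiv(1,x_1,\dots,x_m,1,\dots,1).
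\]
Hence the entries of $S$ have independent differentials along the special
fiber of $\mathcal Z$, and $\mathcal Z$ is smooth over $R$ there. This
special fiber is a dense open subset of an affine space. It follows that
the generic fiber of $\mathcal Z$ is nonempty, and that the differentials
are independent on a nonempty open subset of it. As $Z_r$ is irreducible,
this proves the first assertion of (a).

All remaining assertions say that certain cohomology classes do not
vanish. If one of them vanished over $k$, it would vanish over a finite
extension $E'$ of $E$. Choose a discrete valuation ring $R'$ with
fraction field $E'$ dominating $R$. Its residue field $\kappa'$ is finite
over $\kappa$. The local ring of $\mathcal Z_{R'}$ at the generic point
of the special fiber is a discrete valuation ring of $E'(Z_r)$ in which
all $a_l$ are units. Its residue field is $\kappa'(x_1,\dots,x_m,\xi)$,
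where $\xi$ stands for the coordinates that do not occur in $M^0$.

The class $w_m(q)$ reduces to $(x_1,\dots,x_m)$, so it is nonzero by (F2)
and (F3). The unit $D_r$ reduces to the nonsquare $x_1\cdots x_m$.
Therefore $D_r$ is not a square, and the valuation extends to
$E'(Z_r)(\sqrt{D_r})$ with residue field
\[
\kappa'(x_1,\dots,x_{m-1},u,\xi),\qquad u^2=x_1\cdots x_m .
\]
The displayed generators are algebraically independent. The symbol
$(a_2,\dots,a_m)$ reduces to $(x_1,\dots,x_{m-1})$. If $m\ge3$ is odd, then
$w_{m-1}(q)$ reduces to $w_{m-1}(\langle x_1,\dots,x_m\rangle)$. After
adjoining $\sqrt{-1}$ to $\kappa'$, this also equals $(x_1,\dots,x_{m-1})$,
by Lemma~\ref{lForms}(a). Both classes are nonzero by (F2) and (F3).
\end{proof}

To apply this over $\C$ we use the following well-known observation.

\begin{lemma}\label{lVeryGeneral}
Let $\mathcal A$ be an affine space over $\Q$, let $M^0\in\mathcal A(\C)$
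be arbitrary, and let $M\in\mathcal A(\C)$ be very general. Then there is
a point of $\mathcal A(\C[[t]])$ with reduction $M^0$ that is carried to
$M$ by some field isomorphism $\overline{\C((t))}\cong\C$.
\end{lemma}

\begin{proof}
Identify $\mathcal A$ with $\A^N_\Q$ and take the point $M^0+tM$. Its
coordinates are algebraically independent over $\Q$. Indeed, for a
nonzero polynomial $f$ over $\Q$, the coefficient of $t^{\deg f}$ in
$f(M^0+tM)$ is the top homogeneous part of $f$ evaluated at $M$. The
resulting isomorphism $\Q(M^0+tM)\cong\Q(M)$ extends as required, because
both $\overline{\C((t))}$ and $\C$ are algebraically closed and have the
cardinality of the continuum.
\end{proof}

\begin{theorem}\label{tClass}
Let $r$ and $i$ be even with $2\le i\le r-2$ and $r\le d$. Suppose that
$e=n-c(r)$ satisfies
\[
i+1\le e\le i+1+2(d-r).
\]
For very general $M$ over $\C$, the discriminant cover $X_r$ is defined,
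has dimension $e$, and $w_i(q)$ is a nonzero element of
$\Hnr^i(\C(X_r)/\C)$.
\end{theorem}

\begin{proof}
By Bertini's theorem, $Z_r$ is irreducible of dimension $e$. Since
$i+1<r$ and $i+1\le e$, we may take $m=i+1$ in
Construction~\ref{cDiagonal}. Lemma~\ref{lVeryGeneral} and
Proposition~\ref{pNonzero} show that $X_r$ is defined and that
$w_i(q)\ne0$. The class is unramified by Corollary~\ref{cGeneral}.
\end{proof}

\begin{example}
For $r=d$ the hypothesis reads $n=i+1\le d-1$. We obtain the class
$w_{n-1}$ on the double symmetroids of odd dimension $3\le n\le d-1$. For
$d=4$ this is the Brauer class of Artin and Mumford. The first case
beyond the Brauer group is a Fano fivefold: the double cover of $\P^5$
branched along a sextic symmetroid, which is singular along a surface and
carries an unramified class of degree $4$.

For odd $d\ge5$ and $r=d-1$, the variety $X_r$ is a double cover of the
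hypersurface $\det M=0$ in $\P^n$. The class $w_{d-3}$ is nonzero and
unramified for $d-1\le n\le d+1$. For $d=5$ and $n=4,5$ these are the
Calabi--Yau threefold of \cite{HT16} and the Fano fourfold of
\cite{OR24}.
\end{example}

\begin{example}
Let $d\ge4$ be even, and let $\mathcal A$ be the space of Hessian
matrices of cubic forms in $x_0,\dots,x_{d-1}$. This space is spanning.
By symmetry it is enough to check this at $x=(1,0,\dots,0)$, where the
cubics $x_0x_jx_l$ give a basis of the symmetric matrices. The space
contains $M^0=\diag(x_0,\dots,x_{d-1})$, the Hessian of a Fermat cubic.
The proof of Theorem~\ref{tClass} therefore applies within $\mathcal A$,
with $r=d$ and $i=d-2$. Thus the double cover of $\P^{d-1}$ branched
along the Hessian of a very general cubic is not stably rational.
\end{example}

\begin{example}
In the situation of Theorem~\ref{tClass}, let $p$ be an odd prime. The
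integer matrices congruent to $M^0$ modulo $p$ are Zariski dense. Take
one for which $Z_r$ is irreducible and \eqref{fGood} holds.
Proposition~\ref{pNonzero} with $R=\Z_{(p)}$ and
Theorem~\ref{tUnramified} show that $X_r$ has a nonzero unramified class
over $\overline\Q$. So there are stably irrational examples defined
over~$\Q$.
\end{example}

On a double symmetroid, the upper bound in Theorem~\ref{tClass} cannot be
improved.

\begin{proposition}\label{pRamified}
Let $d$ and $i$ be even with $2\le i\le d-2$, and let $n\ge i+2$. For very
general $M$, the class $w_i(q)$ on $X_d$ is ramified.
\end{proposition}

\begin{proof}
The locus $Z=Z_{d-2}$ is irreducible of dimension $n-3\ge i-1$. Apply
Lemma~\ref{lVeryGeneral} and Proposition~\ref{pNonzero}(a) with $r=d-2$
and $m=i-1$. Over the local ring of $\P^n$ at the generic point of $Z$, we
obtain
\[
M\cong q_1\perp\begin{pmatrix}s_1&s_2\\s_2&s_3\end{pmatrix}.
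\]
Here $q_1$ is diagonal with unit entries, $w_{i-1}(\bar q_1)\ne0$ over
$\C(Z)$, and $s_1,s_2,s_3$ are regular parameters. The order of vanishing
along $Z$ is a valuation with uniformizer $s_1$ and residue field
$\C(Z)(s_2/s_1,s_3/s_1)$. On $X_d$ we have
\[
(u/s_1)^2=\det q_1\cdot\bigl(s_3/s_1-(s_2/s_1)^2\bigr).
\]
So the valuation extends to a valuation $v$ of $\C(X_d)$ with the same
uniformizer. Its residue field is $\C(Z)(s_2/s_1,u/s_1)$, which is purely
transcendental over $\C(Z)$. By Lemma~\ref{lForms}(a),
\[
w_i(q)=w_i(q_1\perp\langle s_1\rangle)=w_i(q_1)+w_{i-1}(q_1)\,(s_1).
\]
Hence $\partial_vw_i(q)=w_{i-1}(\bar q_1)$, which is nonzero by (F3).
\end{proof}

\section{An affine double cover in every dimension}\label{sReference}

Theorem~\ref{tClass} does not reach the double symmetroids of even
dimension $n$, because $w_{n-1}(q)$ then vanishes identically. We replace
it by the invariant $b$ of Lemma~\ref{lForms}. This invariant depends on
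the scaling of the form, so we fix an affine chart and have to control
the hyperplane at infinity.

Let $n\ge3$, and let $\mathcal B$ be the affine space of symmetric
matrices
\[
A=x_0A_0+\dots+x_nA_n
\]
of size $n+1$ whose upper left entry is $x_0$. Let $\varepsilon$ be the
first basis vector of $\C^{n+1}$. Then $A_0(\varepsilon)=1$ and
$A_l(\varepsilon)=0$ for $l\ge1$.

\begin{lemma}\label{lGeneric}
A very general $A\in\mathcal B(\C)$ has the following properties.
\begin{enumerate}
\item[(a)] $\dim Z_j(A)\le j-2$ for $0\le j\le n-1$.
\item[(b)] The quadrics $A_0,\dots,A_n$ have no common zero in $\P^n$.
\item[(c)] The vectors $A_1\varepsilon,\dots,A_n\varepsilon$ are linearly
independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are open and defined over $\Q$, so one example suffices.
Start with a general symmetric matrix of linear forms of size $n+1$. It
satisfies (b), and it satisfies (a) by Corollary~\ref{cGeneral} with
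$d=r=n+1$ and $i=n-1$. The quadrics $A_1,\dots,A_n$ meet transversally in
$2^n$ points. By (b), we can represent one of them by a vector
$\varepsilon$ with $A_0(\varepsilon)=1$, and transversality gives (c).
Now choose a basis beginning with $\varepsilon$.
\end{proof}

Fix a very general $A\in\mathcal B(\C)$, write $A(1,x)$ for its
restriction to the chart $x_0=1$, and put
\[
U_0=\{(x,u)\in\A^n\times\A^1 : u^2=\det A(1,x),\ \rk A(1,x)\ge n\}.
\]

\begin{proposition}\label{pReference}
The scheme $U_0$ is a smooth variety. Its function field $K$ carries a
nonzero class $\beta\in\Hnr^{n-1}(K/\C)$ with the following property:
$\beta$ vanishes over $K_v$ for every discrete valuation $v$ of $K/\C$
that has no center on $U_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Smoothness.}
Where $A(1,x)$ is invertible, $U_0$ is \'etale over $\A^n$. At a point
where its kernel is spanned by a vector $\nu$, the partial derivatives of
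$\det A(1,x)$ are $A_1(\nu),\dots,A_n(\nu)$, up to a common nonzero
factor. If they all vanished, then $A(1,x)(\nu)=0$ would give
$A_0(\nu)=0$, contradicting Lemma~\ref{lGeneric}(b).

\medskip

\textbf{Step 2.} \emph{The class $\beta$.}
The space $\mathcal B$ contains $\diag(x_0,\dots,x_n)$. Apply
Lemma~\ref{lVeryGeneral} and Proposition~\ref{pNonzero} with $d=r=n+1$ and
$m=n$. We find that $\det A(1,x)$ is not a square, so $U_0$ is integral.
Since $A(1,x)(\varepsilon)=1$, there is an orthogonal decomposition
\[
A(1,x)=\langle1\rangle\perp q',\qquad q'=\varepsilon^\perp,
\]
over $\C[x_1,\dots,x_n]$. In the notation of
Construction~\ref{cDiagonal}, we have $a_1=1$ and
$q'\cong\langle a_2,\dots,a_{n+1}\rangle$ over $K$. This form has rank
$n\ge3$ and square determinant. We set
\[
\beta=b(q')=(a_2,\dots,a_n)\in H^{n-1}(K).
\]
It is nonzero by Proposition~\ref{pNonzero}(b).

\medskip

\textbf{Step 3.} \emph{Behavior at a valuation.}
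Let $v$ be a discrete valuation of $K/\C$, let $z\in\P^n$ be its center,
and let $j$ be the rank of $A$ at $z$. If $z\in\A^n$, then $q'$ has rank
$j-1$ at $z$. As in the proof of Theorem~\ref{tUnramified}, it then has a
diagonalization $\langle c_1,\dots,c_n\rangle$ over $K$ in which
$c_1,\dots,c_{j-1}$ are units of $\OO_{\P^n,z}$. By Lemma~\ref{lForms}(c)
we have $\beta=(c_1,\dots,c_{n-1})$.

\smallskip

\emph{Case 1: $z\in\A^n$ and $j\ge n$.}
Then $\beta$ is a symbol of units, so $\partial_v\beta=0$. As $u$ is
integral over $\C[x_1,\dots,x_n]$, the valuation has a center on $U_0$ in
this case.

\smallskip

\emph{Case 2: $z\in\A^n$ and $j\le n-1$.}
Then $\beta$ is a multiple of $(c_1,\dots,c_{j-1})$. By
Lemma~\ref{lGeneric}(a), the field $\kappa(z)$ has transcendence degree at
most $j-2$. So this symbol vanishes over $K_v$ by (F1) and (F2), and so
does $\beta$.

\smallskip

\emph{Case 3: $z$ lies on the hyperplane $x_0=0$.}
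Choose $x_l$ not vanishing at $z$, and consider the form $\varphi=A/x_l$
over the valuation ring. The value $\varphi(\varepsilon)=x_0/x_l$ lies in
the maximal ideal. By Lemma~\ref{lGeneric}(c), the vector $\varepsilon$ is
not in the radical of the reduction of $\varphi$. So there is a basis
vector $f$ for which $\varphi(\varepsilon,f)$ is a unit. By Hensel's
lemma, the polynomial
\[
\varphi(\varepsilon+\tau f)=\varphi(\varepsilon)
+2\tau\varphi(\varepsilon,f)+\tau^2\varphi(f)
\]
has a root $\tau\in K_v$ of positive valuation. Hence $\varphi$ is
isotropic over $K_v$, and so is the similar form
$\langle1\rangle\perp q'$. Thus $q'$ represents $-1$ over $K_v$, hence
also $1$. By Lemma~\ref{lForms}(c), $\beta$ vanishes over $K_v$.

\smallskip

The residue of $\beta$ is zero in all three cases. A valuation without
center on $U_0$ belongs to Case~2 or Case~3.
\end{proof}

\section{Degeneration of double symmetroids}\label{sDegeneration}

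The special fiber of our degeneration is singular and not proper. We
therefore use the degeneration method of \cite{Voi15} and \cite{CTP16} in
the form due to Schreieder \cite{Sch19a}, \cite{Sch19b}, extended to open
varieties by Lange and Schreieder \cite{LS24}. We include the proof of
the case that we need.

\begin{proposition}\label{pDegeneration}
Let $\mathcal U$ be a separated flat scheme of finite type over
$\C[[t]]$. Suppose that its geometric generic fiber $U$ is an affine
variety of dimension $n\ge1$, and that its special fiber $U_0$ is a
smooth quasi-projective variety with function field $K$. Suppose that
there is a nonzero class $\beta\in\Hnr^i(K/\C)$ that vanishes over $K_v$
for every discrete valuation $v$ of $K/\C$ without center on $U_0$. Then
no smooth projective model of $U$ has a decomposition of the diagonal.
\end{proposition}

\begin{proof}
Put $k=\overline{\C((t))}$. Let $Y\to\overline U$ be a resolution of a
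projective closure of $U$, and suppose that $Y$ has a decomposition of
the diagonal. Since $\CH_0(Y)=\Z$, the point $\delta_Y$ is rationally
equivalent to a $k$-point lying over $\overline U\setminus U$. Pushing
forward and restricting to $U$, we get $\delta_U=0$ in $\CH_0(U_{k(U)})$.
This means that the diagonal of $U\times U$ is rationally equivalent to a
cycle supported on $D\times U$, for some closed subset $D\subsetneq U$.

After replacing $t$ by a root, this relation is defined over $\C((t))$.
Apply the specialization homomorphism \cite[\S20.3]{Ful98} for
$\mathcal U\times_{\C[[t]]}\mathcal U$. It sends the diagonal to the
diagonal of $U_0$. It sends the other cycle to a cycle on
$D_0\times U_0$, where $D_0$ is the special fiber of the closure of $D$.
As $\dim D_0<n$, we obtain $\delta_{U_0}=0$ in $\CH_0((U_0)_K)$.

Let $Y_0$ be a smooth projective compactification of $U_0$ whose boundary
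is a union of smooth divisors. By the localization sequence,
$\delta_{Y_0}$ is rationally equivalent to a zero-cycle on the boundary.
Let $E$ be a boundary divisor. By hypothesis and (F2), the value of
$\beta$ at the generic point of $E$ is zero. The cohomology of each local
ring of $E$ injects into that of $\C(E)$, so $\beta(y)=0$ for all
$y\in E$. The homomorphism \eqref{fPairing} attached to $\beta$ therefore
kills $\delta_{Y_0}$. This says that $\beta=0$, a contradiction.
\end{proof}

\begin{theorem}\label{tMain}
Let $r$ be even with $4\le r\le d$, and let $M$ be a very general
symmetric $d\times d$ matrix of linear forms on $\P^n_\C$. Suppose that
$e=n-\binom{d-r+1}{2}$ satisfies
\[
3\le e\le 2d-r-1 .
\]
Then the discriminant cover $X_r$ is a variety of dimension $e$, and no
resolution of it has a decomposition of the diagonal. In particular,
$X_r$ is neither stably rational nor retract rational.
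\end{theorem}

\begin{proof}
\emph{Case 1: $r<d$, or $e$ is odd.}
Let $i$ be the largest even integer with $i\le r-2$ and $i\le e-1$. Then
$i\ge2$. We claim that $e\le i+1+2(d-r)$. If $i=r-2$, this is the
hypothesis. Otherwise $e=i+1$ if $e$ is odd, and $e=i+2$ with $d-r\ge1$ if
$e$ is even. So Theorem~\ref{tClass} provides a nonzero unramified class
of degree $i$, which excludes a decomposition of the diagonal.

\smallskip

\emph{Case 2: $r=d$ and $e$ is even.}
Here $e=n$ and $3\le n\le d-1$. Let $A$ be the matrix of
Section~\ref{sReference}, and put
\[
M^1=A\oplus x_0I_{d-n-1}.
\]
By Lemma~\ref{lVeryGeneral}, we may replace $M$ by a matrix over
$\C[[t]]$ with reduction $M^1$, and $\C$ by $\overline{\C((t))}$. The
hypersurface $u^2=\det M(1,x)$ in $\A^{n+1}_{\C[[t]]}$ is flat over
$\C[[t]]$. Its special fiber is given by $u^2=\det A(1,x)$. Since
$\det A(1,x)$ is not a square, $\det M(1,x)$ is not a square over any
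finite extension of $\C((t))$. So the geometric generic fiber is an affine
variety birational to $X_d$.

Remove from the special fiber the closed subset where $\rk A(1,x)<n$. The
resulting scheme $\mathcal U$ has the same generic fiber, and its special
fiber is $U_0$. The claim now follows from
Propositions~\ref{pReference} and~\ref{pDegeneration}.
\end{proof}

For $r=d$, Theorems~\ref{tClass} and~\ref{tMain} give the theorem of the
Introduction.

\begin{remark}\label{rOpen}
For $n\ge d$, all the classes $w_2,w_4,\dots,w_{d-2}$ on a very general
double symmetroid are ramified, by Proposition~\ref{pRamified}. Some upper
bound on $n$ is necessary. For $n\ge\binom d2$ a general system contains a
quadric of rank one, so $\det M$ has degree one in a suitable coordinate
and $X_d$ is rational. We do not decide stable rationality for
$d\le n<\binom d2$. Nor do we know whether, for $n\ge4$, the theorem holds
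on a Zariski open set of matrices, as it does in the example of Artin and
Mumford.
\end{remark}

\end{document}
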